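\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Cyc}{\mathcal{C}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\Base}{\mathtt{Base}}
\newcommand{\Star}{\mathtt{Star}}
\newcommand{\Pair}{\mathtt{Pair}}
\newcommand{\Phased}{\mathtt{Phased}}
\newcommand{\LS}{\mathtt{LS}}

\title{Almost Truthful Barter Exchange at Half the Greedy Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{$k$-barter exchange} problem, agents with private wish lists trade
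items along disjoint cycles of length at most $k$, and the goal is to serve as
many agents as possible. Emek and Shpiro gave an efficient truthful mechanism
whose approximation ratio is arbitrarily close to $k-1$, showed that standard
truthful local search cannot go below $k-1$, and asked for the best ratio of an
efficient truthful mechanism.

We show that a vanishing relaxation of truthfulness halves the ratio. Our
efficient randomized mechanism has ratio $k/2+O(\sqrt{k})$, and no misreport
increases an agent's expected utility by more than a factor of
$1+O(1/\sqrt{k})$. A factor of $1+O(1/k)$ already gives ratio $2k/3+O(1)$, and
for every $k\ge3$, any factor above $1$ gives a ratio below $k-1$. The ratio
$k/2+o(k)$ is also attained, with factor $1+o(1)$, when utilities decrease
arbitrarily with the cycle length. The main tool is a local search that breaks
each of its commitments with small probability.

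On the negative side, no efficient mechanism has ratio $o(k/\log k)$ unless
$\mathrm{NP}\subseteq\mathrm{BPP}$. This determines the best ratio of efficient
truthful mechanisms up to a logarithmic factor. Whether an \emph{exactly}
truthful efficient mechanism can beat $k-1$ remains open.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Kidney exchange programs and home swap platforms move goods along trading
cycles, without payments. A cycle collapses if any one of its members
withdraws, so these markets impose a bound $k$ on the cycle length. We work in
the model of Roth, S\"onmez, and \"Unver~\cite{RSU05}, where each agent has a
private list of acceptable items and is indifferent among them.

Incentives alone are no obstacle in this model: an optimal exchange with
consistent tie breaking is truthful~\cite{Hat05}. For $k\ge3$, however, finding
an optimal exchange is NP-hard~\cite{ABS07}. Emek and Shpiro~\cite{ES24} studied
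mechanisms that are both truthful and efficient. The greedy mechanism has
approximation ratio $k$, and they obtained a ratio arbitrarily close to $k-1$.
Their local search is \emph{loyal}: an agent who is served at some point stays
served. They also proved that $k-1$ is the limit of standard truthful local
search, although local search without incentive constraints reaches about
$k/2$~\cite{HS89,Ber00}.

\begin{example*}
Suppose that the current exchange contains a cycle $a$ of length $k$. Suppose
also that $k-1$ of its agents lie on pairwise disjoint cycles of length $k$
whose other members are unserved, while the last agent of $a$ has no
alternative. Replacing $a$ by these cycles multiplies its contribution by
$k-1$, but a loyal search cannot abandon the last agent.

Now perform the replacement with probability $\eps$. The last agent loses only
an $\eps$ fraction of her utility, whereas the expected contribution of $a$
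grows by a factor of $1+\eps(k-2)$. A loss of order $1/k$ for the individual
thus buys a constant factor for the market.
\end{example*}

Replacements at different cycles compete for the same unserved agents, so the
gain in the example cannot be collected everywhere. We show that enough of it
survives to halve the approximation ratio, and that it can be collected in a way
that gives the unserved agents no incentive to lie. The served agents retain an
incentive, but it is worth at most $\eps$.

\subsection{Model and Problem}
\label{sec:model}
Each agent $i\in[n]$ owns one item and has a private \emph{wish list}
$W^*_i\subseteq[n]-\{i\}$. She reports a list $W_i$, and as in~\cite{ES24} we
assume that $W_i\subseteq W^*_i$. A \emph{trading cycle} is a simple directed
cycle of length at most $k$ in the digraph with an arc $(i,j)$ for each
$j\in W_i$. An \emph{exchange} is a set of pairwise disjoint trading cycles, and
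the agents on these cycles \emph{partake} in it.

Utilities are given by a non-increasing \emph{length function}
$\lambda:\{2,\dots,k\}\to(0,1]$. An agent on a cycle of length $\ell$ gets
$\lambda(\ell)$, and an agent who does not partake gets $0$. The \emph{social
welfare} is the sum of the utilities. Maximizing it is the
\emph{$(k,\lambda)$-barter exchange} (\emph{$(k,\lambda)$-BE}) problem, and the
\emph{uniform} case $\lambda\equiv1$ is the \emph{$k$-BE} problem.

A \emph{mechanism} maps the reported lists to a random exchange. It has
\emph{approximation ratio} $r$ if, under truthful reports, its expected social
welfare is always at least $1/r$ times the optimum. It is \emph{efficient} if it
runs in time polynomial in $n$, where $k$, $\lambda$, and the parameter $\eps$
below are constants.

\begin{definition*}[$(1-\eps)$-truthful]
Let $U_i(W)$ be the expected utility of agent $i$ under the reports $W$. A
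mechanism is \emph{$(1-\eps)$-truthful} if
\[
U_i(W_{-i},W^*_i)\;\ge\;(1-\eps)\,U_i(W_{-i},W_i)
\]
for every agent $i$, all reports $W_{-i}$ of the other agents, and all
$W_i\subseteq W^*_i$.
\end{definition*}

For $\eps=0$ this is truthfulness in expectation. The guarantee is
multiplicative, so it remains meaningful for agents whose chance of partaking is
much smaller than $\eps$.

\subsection{Our Contribution}
\label{sec:contribution}
Our main result concerns the uniform length function.

\begin{theorem}\label{thm:uniform}
For every $k\ge3$ and $0<\eps\le1/\sqrt{k}-1/k$, the $k$-BE problem admits an
efficient $(1-\eps)$-truthful mechanism with approximation ratio
\[
\frac{k}{2-\eps-\frac{1}{1+\eps k}}\,.
\]
Moreover, an agent can gain from a misreport only if she partakes with
probability at least $1-\eps$ when she reports truthfully.
\end{theorem}

The largest permitted $\eps$ gives ratio $k/2+O(\sqrt k)$. Much smaller values
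give most of this improvement: for a constant $C$ and large $k$, the choice
$\eps=C/k$ gives ratio $\frac{C+1}{2C+1}k+O(1)$. The next theorem covers small
length bounds, including $k=3$, and shows that any positive $\eps$ suffices to
go below $k-1$.

\begin{theorem}\label{thm:small}
The $k$-BE problem admits an efficient $(1-\eps)$-truthful mechanism with
approximation ratio $k-1-\eps k^2/20$ for every $k\ge4$ and $0<\eps\le1/(2k)$,
and one with approximation ratio $2-\eps^2/1000$ for $k=3$ and every
$0<\eps<1$.
\end{theorem}

For non-uniform length functions, deterministic truthful mechanisms face a lower
bound that holds regardless of running time~\cite[Theorem~1.3]{ES24}. For
instance, if $\lambda(2)=1$ and $\lambda(\ell)=0.9$ for $\ell\ge3$, then their
ratio is at least $0.9k$. Almost truthful randomized mechanisms escape this
bound as well.

\begin{theorem}\label{thm:nonuniform}
For every $k\ge3$, length function $\lambda$, and $0<\eps<1$, the
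$(k,\lambda)$-BE problem admits an efficient $(1-\eps)$-truthful mechanism with
approximation ratio $k/2+2\eps k+8/\eps^2$. For $\eps=k^{-1/3}$ this is
$k/2+O(k^{2/3})$.
\end{theorem}

On the negative side, the explicit hardness factor cited for $k$-BE
in~\cite{ES24} is $698/697$~\cite{LTWZ16}. Emek and Shpiro leave open whether
the $\Omega(k/\log k)$ hardness of $k$-set packing~\cite{HSS06} extends to barter
exchange. We show that it does, under randomized reductions.

\begin{theorem}\label{thm:hardness}
There is an absolute constant $\gamma>0$ such that for every sufficiently large
$k$ and every length function $\lambda$, no efficient mechanism for the
$(k,\lambda)$-BE problem, truthful or not, has approximation ratio
$\gamma k/\log k$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{theorem}

The closest earlier bound is $\Omega(k/\log^7k)$, proved by Guruswami and
Lee~\cite{GL15} for packing undirected cycles.

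\paragraph{What Remains Open.}
Together with~\cite{ES24}, Theorem~\ref{thm:hardness} determines the best ratio
of efficient truthful $k$-BE mechanisms up to a factor of $O(\log k)$. Our upper
bounds, however, fall short of exact truthfulness: all of them need $\eps>0$. We
neither beat $k-1$ with an exactly truthful mechanism nor prove that this is
impossible. What Theorem~\ref{thm:small} shows is that a lower bound of $k-1$,
if true, cannot tolerate any constant slack in the incentive constraints.

\paragraph{Forming Small Coalitions.}
The upper bounds also hold in the coalition formation model of~\cite{ES24},
where the input is an arbitrary family of coalitions of size at most $k$. That
model contains $k$-set packing, which is hard to approximate within
$(1/4-o(1))k$~\cite{HM26}. There, our ratio is within a factor of $2+o(1)$ of
the best that any efficient algorithm can achieve, unless
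$\mathrm{NP}\subseteq\mathrm{BPP}$.

\subsection{Paper's Organization}
Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:loyal} gives a
sufficient condition for $(1-\eps)$-truthfulness.
Theorems~\ref{thm:uniform}, \ref{thm:small}, and~\ref{thm:nonuniform} are proved
in Sections~\ref{sec:uniform}, \ref{sec:small}, and~\ref{sec:nonuniform},
respectively. Section~\ref{sec:hardness} proves Theorem~\ref{thm:hardness}, and
Section~\ref{sec:related} discusses related work.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Cycle Families.}
Our algorithms receive the family $\Cyc$ of trading cycles, which has size
$n^{O(k)}$. We identify a cycle with its set of agents when taking
intersections, and say that two cycles \emph{meet} if they share an agent. The
\emph{weight} of a cycle $c$ is $w(c)=\len(c)\lambda(\len(c))$, and the weight
of a set of cycles is the sum of their weights. The weight of an exchange is
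thus its social welfare. Throughout, $O$ is a fixed maximum weight exchange and
$\OPT=w(O)$. An exchange is \emph{maximal} if it meets every cycle in $\Cyc$.

A \emph{concealment} by agent $i$ is a family $\Cyc'\subseteq\Cyc$ such that
every cycle in $\Cyc-\Cyc'$ contains $i$. Shortening $W_i$ results in a
concealment. We prove our incentive guarantees against all concealments and for
arbitrary families $\Cyc$, which covers the coalition formation model.

Ties are always broken by a fixed lexicographic order that does not depend on
$\Cyc$.

\begin{observation}\label{obs:select}
Consider an ordered list of sets of cycles, defined without reference to the
input, and the rule that selects the first set on the list that is contained in
the input. If on $\Cyc$ the rule selects nothing, or selects a set in which
agent $i$ does not appear, then it does the same on every concealment by $i$.
\end{observation}
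\begin{proof}
The selected set is still contained in the input, and the sets preceding it are
still not.
\end{proof}

\paragraph{Base Algorithms.}
Following~\cite{ES24}, a deterministic algorithm is \emph{independent of
non-partaking agents (INPA)} if a concealment by an agent who does not partake
in the output leaves the output unchanged. An \emph{$r$-base algorithm} is an
efficient INPA algorithm that outputs a maximal exchange and has approximation
ratio $r$ for the uniform length function.

The greedy algorithm, which repeatedly inserts the first cycle disjoint from the
current exchange, is a $k$-base algorithm. Indeed, it is INPA by
Observation~\ref{obs:select}, and each cycle of $O$ has at most $k$ agents, at
least one of whom partakes in the output. For Theorem~\ref{thm:small} we use a
better base algorithm.

\begin{theorem}[{\cite[Lemma~3.1 and Section~4]{ES24}}]\label{thm:ES}
For every $k\ge3$ and integer $q\ge1$, the loyal local search algorithm $\LS_q$
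is a $(k-1+1/q)$-base algorithm.
\end{theorem}

\paragraph{Stars.}
Let $a$ be a cycle of the current exchange. A \emph{star} at $a$ is a set of
pairwise disjoint cycles from $\Cyc$, each of which meets $a$ and no other cycle
of the current exchange. Replacing $a$ by a star yields an exchange. A star has
at most $k$ cycles, so a maximum weight star can be found in time $n^{O(k^2)}$.
Choosing such a star, with lexicographic tie breaking, is a rule of the form
described in Observation~\ref{obs:select}.

\section{Almost Loyal Algorithms}
\label{sec:loyal}
We consider algorithms that start from the empty exchange and modify it in a
bounded number of \emph{steps}, using a sequence of independent coins. An agent
is \emph{reached} at the first step after which she partakes in the current
exchange.

\begin{definition*}[$\eps$-loyal]
Such an algorithm is \emph{$\eps$-loyal} if the following hold for every input
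$\Cyc$ and agent $i$.
\begin{itemize}
\item[(L1)] For every concealment $\Cyc'$ by $i$ and every coin sequence, the
executions on $\Cyc$ and $\Cyc'$ agree on all steps preceding the one at which
$i$ is reached on $\Cyc$. If she is never reached, they agree on all steps.
\item[(L2)] Suppose that $i$ is reached at step $t$. Then there is a number $b$,
determined by the steps preceding $t$, with two properties. On any input, no
cycle inserted after these steps gives its members utility above $b$. On
$\Cyc$, the expected final utility of $i$, conditioned on the execution up to
and including step $t$, is at least $(1-\eps)b$.
\end{itemize}
\end{definition*}

In words, an agent has no influence until she is reached, and at that point she
is promised almost as much as she could still obtain.

\begin{lemma}\label{lem:loyal}
Every $\eps$-loyal algorithm is $(1-\eps)$-truthful.
\end{lemma}
\begin{proof}
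Run the algorithm on $\Cyc$ and on a concealment $\Cyc'$ by $i$, with the same
coins. Let $B$ be the number $b$ from (L2) for the execution on $\Cyc$, and let
$B=0$ if $i$ is never reached in it. By (L2), the expected utility of $i$ on
$\Cyc$ is at least $(1-\eps)\Ex B$.

Her utility on $\Cyc'$ is at most $B$ for every coin sequence. If she is never
reached on $\Cyc$, this is immediate from (L1). If she is reached at step $t$,
then by (L1) she does not partake on $\Cyc'$ before step $t$. Any cycle on which
she ends up is therefore inserted at step $t$ or later, and gives her at most
$B$.
\end{proof}

\section{Upper Bound for the Uniform Length Function}
\label{sec:uniform}
In this section and the next, $\lambda\equiv1$, so the weight of a cycle is its
length.

\paragraph{The $\Star_\eps$ Algorithm.}
The first step runs an $r$-base algorithm $\Base$ and obtains an exchange $A$.
Then each cycle $a\in A$ takes one turn, in lexicographic order. At its turn, a
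fresh coin is tossed, and with probability $\eps$ the cycle $a$ is replaced by a
maximum weight star at $a$. The cycles of the inserted stars are never removed.
Let $S$ be the set of agents who partake in $A$.

\begin{lemma}\label{lem:star-truthful}
$\Star_\eps$ is efficient and $\eps$-loyal. Each agent in $S$ partakes in its
output with probability at least $1-\eps$, and no agent outside $S$ can gain from
a concealment.
\end{lemma}
\begin{proof}
There are at most $n/2$ turns, each taking time $n^{O(k^2)}$. Condition (L1)
holds for the first step because $\Base$ is INPA, and for the later steps by
induction using Observation~\ref{obs:select}.

For (L2), take $b=1$. The cycle of an agent in $S$ is removed with probability
$\eps$. An agent outside $S$ can be reached only by a star, after which she
partakes for good. For such an agent (L2) holds with no loss, so the proof of
Lemma~\ref{lem:loyal} shows that she gains nothing from a concealment.
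\end{proof}

\subsection{Bounding the Approximation Ratio}

\begin{theorem}\label{thm:star-ratio}
If $\eps(1+\eps k)\le1$, then the expected weight of the output of $\Star_\eps$
is at least
\[
\frac{\OPT}{r}\left(1+\eps\left(\frac{2r-k}{1+\eps k}-1\right)\right).
\]
\end{theorem}

Since $A$ is maximal, every cycle of $O$ contains an agent of $S$. Let
$P\subseteq O$ consist of the cycles that contain exactly one such agent. The
proof has two parts: if $A$ is light then $P$ is heavy, and if $P$ is heavy then
so are the inserted stars.

\begin{lemma}\label{lem:P-heavy}
$w(P)\ge2\,\OPT-k|S|$.
\end{lemma}
\begin{proof}
Each $c\in O-P$ satisfies $w(c)\le k\le\frac k2|c\cap S|$, and each $c\in P$
satisfies $w(c)\le\frac k2|c\cap S|+\frac12w(c)$. The cycles of $O$ are disjoint,
so summing gives $\OPT\le\frac k2|S|+\frac12w(P)$.
\end{proof}

\begin{lemma}\label{lem:stars-heavy}
The total weight $X$ of the inserted stars satisfies
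$\Ex X\ge\eps\,w(P)/(1+\eps k)$.
\end{lemma}
\begin{proof}
Each $c\in P$ meets a unique cycle $a\in A$. Call $c$ \emph{available} if, just
before the turn of $a$, it meets no other cycle of the current exchange. Let
$P_a$ be the set of available cycles that meet $a$. Then $P_a$ is a star at $a$,
and it is determined before the coin of $a$ is tossed. Hence
\[
\Ex X\;\ge\;\eps\,\Ex\sum_{a\in A}w(P_a)\,.
\]
An unavailable cycle of $P$ contains an agent of an inserted star. There are at
most $X$ such agents and the cycles of $P$ are disjoint, so at most $X$ of them
are unavailable. Each has weight at most $k$, and thus
$\sum_aw(P_a)\ge w(P)-kX$. We obtain $\Ex X\ge\eps(w(P)-k\,\Ex X)$, which
rearranges to the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star-ratio}]
The removed cycles have expected total weight $\eps|S|$, so the output has
expected weight $(1-\eps)|S|+\Ex X$. By Lemmas~\ref{lem:P-heavy}
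and~\ref{lem:stars-heavy}, this is at least
\[
(1-\eps)|S|+\frac{\eps\,(2\,\OPT-k|S|)}{1+\eps k}
\;=\;
\left(\frac1{1+\eps k}-\eps\right)|S|+\frac{2\eps}{1+\eps k}\,\OPT\,.
\]
The coefficient of $|S|$ is non-negative by assumption. Substituting
$|S|\ge\OPT/r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Take $\Base$ to be the greedy algorithm, so that $r=k$. The bound on $\eps$
gives $1+\eps k\le\sqrt k$, hence $\eps(1+\eps k)\le1$. The guarantee of
Theorem~\ref{thm:star-ratio} then equals
$\frac{\OPT}{k}\big(2-\eps-\frac1{1+\eps k}\big)$. The incentive claims follow
from Lemmas~\ref{lem:loyal} and~\ref{lem:star-truthful}.
\end{proof}

\section{Beating $k-1$ for Every Length Bound}
\label{sec:small}
We now take $\Base=\LS_q$, so that $r=k-1+1/q$, and prove
Theorem~\ref{thm:small}.

Suppose first that $k\ge4$ and $\eps k\le1/2$. Then $\eps(1+\eps k)\le1$ and
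\[
\frac{2r-k}{1+\eps k}-1\;\ge\;\frac{2(k-2)}{3}-1\;\ge\;\frac k{12}\,.
\]
By Theorem~\ref{thm:star-ratio}, the ratio of $\Star_\eps$ is at most
\[
\frac{r}{1+\eps k/12}\;\le\;(k-1)\left(1-\frac{2\eps k}{25}\right)+\frac1q
\;\le\;k-1-\frac{3\eps k^2}{50}+\frac1q\,,
\]
where we used $\eps k/12\le1/24$ and $k-1\ge3k/4$. Choosing
$q\ge100/(\eps k^2)$ gives the claimed bound.

For $k=3$ this calculation yields no gain, and we replace two cycles at a time.

\paragraph{The $\Pair_\eps$ Algorithm.}
The first step computes $A=\LS_q(\Cyc)$; again, $S$ denotes its set of agents.
Next, each cycle of $A$ is \emph{marked} independently with probability $\eps$.
A \emph{swap} is a pair $(B,T)$ such that
\begin{itemize}
\item $B$ consists of one or two marked cycles of the current exchange;
\item $T\subseteq\Cyc$ is a set of pairwise disjoint cycles, each of which meets
a cycle of $B$ and no cycle of the current exchange outside $B$; and
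\item $w(T)>w(B)$.
\end{itemize}
As long as a swap exists, the algorithm takes the first one and replaces $B$ by
$T$. Inserted cycles are unmarked, so they are never removed.

Since $|T|\le6$ and each swap increases the weight, $\Pair_\eps$ is efficient.
It is $\eps$-loyal by the argument of Lemma~\ref{lem:star-truthful}.

\subsection{Bounding the Approximation Ratio}
For $B\subseteq A$, let $T(B)$ be the set of cycles in $O$ that meet no cycle of
$A-B$. Call $B$ \emph{improvable} if $1\le|B|\le2$ and $w(T(B))>w(B)$. Fix an
inclusion-maximal family $\mathcal F$ of pairwise disjoint improvable sets.

\begin{lemma}\label{lem:many-swaps}
$\OPT\le\frac95|S|+18|\mathcal F|$.
\end{lemma}
\begin{proof}
Delete from $A$ the cycles in the members of $\mathcal F$, and delete from $O$
the cycles that meet them. At most $6|\mathcal F|$ cycles of $O$ are deleted, of
total weight at most $18|\mathcal F|$. Let $A'$ and $O'$ be what remains. Every
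cycle of $O'$ meets $A'$, and no subset of $A'$ is improvable. It suffices to
show that $w(O')\le\frac95w(A')$.

Call $a\in A'$ \emph{loaded} if $T(\{a\})\ne\emptyset$. Since $\{a\}$ is not
improvable and all lengths are $2$ or $3$, the set $T(\{a\})$ then consists of a
single cycle, of weight at most $w(a)$. We let the cycles of $A'$ pay for those
of $O'$ as follows.
\begin{itemize}
\item A cycle that is not loaded pays $9/5$ to each cycle of $O'$ that it meets.
\item A loaded cycle $a$ pays the full weight of the cycle in $T(\{a\})$, and
pays $6/5$ to each other cycle of $O'$ that it meets.
\end{itemize}
A cycle $a$ meets at most $w(a)$ cycles of $O'$. If it is not loaded, it
therefore pays at most $\frac95w(a)$. If it is loaded, it pays at most
$w(a)+\frac65(w(a)-1)\le\frac95w(a)$, as $w(a)\le3$.

It remains to check that each $c\in O'$ receives at least $w(c)$. This is clear
if $c$ meets only one cycle of $A'$. Otherwise $c$ receives at least $12/5$,
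which suffices if $w(c)=2$. It receives at least $3$ if it meets three cycles of
$A'$, or meets one that is not loaded. In the only remaining case, $w(c)=3$ and
$c$ meets exactly two cycles $a,a'$, both loaded. But then
$w(T(\{a,a'\}))\ge3+2+2>6$, so $\{a,a'\}$ is improvable, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pair-gain}
The expected number of swaps performed is at least $\eps^2|\mathcal F|/14$.
\end{lemma}
\begin{proof}
In expectation, at least $\eps^2|\mathcal F|$ sets $B\in\mathcal F$ have all
their cycles marked. For each of them, $(B,T(B))$ is a swap initially and is not
one at termination. So some performed swap either removed a cycle of $B$, or
inserted a cycle that contains an agent of $T(B)$ lying outside $S$.

A swap removes at most $2$ cycles. It inserts at most $6$ cycles, which contain
at most $12$ agents outside $S$. The members of $\mathcal F$ are disjoint, and
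since $A$ is maximal, the sets $T(B)$, $B\in\mathcal F$, involve disjoint sets
of agents. Each performed swap thus accounts for at most $14$ members of
$\mathcal F$.
\end{proof}

Each swap increases the weight by at least $1$. By the two lemmas and
$|S|\ge\OPT/r$, where $r=2+1/q$, the expected weight of the output is at least
\[
|S|+\frac{\eps^2}{252}\left(\OPT-\frac95|S|\right)
\;\ge\;\frac{\OPT}{r}\left(1+\frac{\eps^2(r-9/5)}{252}\right)
\;\ge\;\frac{\OPT}{r}\left(1+\frac{\eps^2}{1260}\right).
\]
The ratio is therefore at most $2-2\eps^2/1261+1/q$. This is below
$2-\eps^2/1000$ for $q\ge2000/\eps^2$, which completes the proof of
Theorem~\ref{thm:small}.

\section{Upper Bound for Non-Uniform Length Functions}
\label{sec:nonuniform}
With a general length function, an agent might avoid a long cycle in the hope of
getting a short one later. We therefore offer cycles in approximately decreasing
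order of utility, and interleave greedy insertions with star replacements. Let
\[
\delta=\eps/2\,,\qquad\theta=1-\delta\,,\qquad
h=\lceil1/\delta\rceil\,,\qquad p=\delta/h\,.
\]
Write $\lambda_c=\lambda(\len(c))$. The \emph{class} of a cycle $c$ is the
integer $j\ge0$ with $\theta^{j+1}<\lambda_c\le\theta^j$.

\paragraph{The $\Phased_\eps$ Algorithm.}
The algorithm runs phases $j=0,1,\dots$, up to the class of the cycles of length
$k$. Phase $j$ has two parts.
\begin{itemize}
\item[(a)] As long as some cycle of class $j$ is disjoint from the current
exchange, insert the first such cycle.
\item[(b)] List the cycles of the current exchange whose class exceeds $j-h$.
Each listed cycle $a$ takes one turn, in lexicographic order. At its turn, with
probability $p$, it is replaced by a star of maximum weight among the (possibly
empty) stars at $a$ that consist of cycles of class $j$.
\end{itemize}
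A cycle that is removed and inserted again counts as a new insertion. All cycles
inserted in phase $j$ have class $j$, so each takes at most $h$ turns. Hence,
conditioned on the execution up to an insertion,
\begin{equation}\label{eq:survive}
\text{the inserted cycle is never removed with probability at least }
1-ph=\theta\,.
\end{equation}

\begin{lemma}\label{lem:phased-truthful}
$\Phased_\eps$ is efficient and $\eps$-loyal.
\end{lemma}
\begin{proof}
There are a constant number of phases, each with $O(n)$ steps that take time
$n^{O(k^2)}$. Condition (L1) follows by induction from
Observation~\ref{obs:select}. For an agent reached in phase $j$, take
$b=\theta^j$. No cycle inserted in phase $j$ or later gives utility above $b$.
By~\eqref{eq:survive}, her conditional expected utility is at least
$\theta\cdot\theta^{j+1}\ge(1-\eps)b$.
\end{proof}

\subsection{Bounding the Approximation Ratio}
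Let $\Phi$ be the total weight of all insertions, including those undone later.
By~\eqref{eq:survive}, the expected weight of the output is at least
$\theta\,\Ex\Phi$. For $c\in O$, define
\[
H(c)=\sum_d|c\cap d|\,\lambda_d\,,
\]
where $d$ ranges over all insertions. Since the cycles of $O$ are disjoint,
$\sum_{c\in O}H(c)\le\Phi$. Let $P$ be the random set of cycles $c\in O$ with
$H(c)<2\theta\lambda_c$.

\begin{lemma}\label{lem:phased-charge}
$\OPT\le\frac{k}{2\theta}\Phi+\frac12w(P)$.
\end{lemma}
\begin{proof}
Let $c\in O$ have class $j$. At the end of part (a) of phase $j$, it meets a
cycle $d$ of the current exchange, and
$\lambda_d>\theta^{j+1}\ge\theta\lambda_c$. Thus $H(c)\ge\theta\lambda_c$. Since
$w(c)\le k\lambda_c$, we get $\frac12w(c)\le\frac k{2\theta}H(c)$ for $c\in P$,
and $w(c)\le\frac k{2\theta}H(c)$ for $c\notin P$. Summing over $O$ gives the
assertion.
\end{proof}

\begin{lemma}\label{lem:phased-stars}
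$\Ex\,w(P)\le\Ex\Phi/p$.
\end{lemma}
\begin{proof}
Consider the turn of a cycle $a$ in phase $j$. Let $P_{j,a}$ be the set of
cycles of class $j$ in $O$ that meet $a$ and no other cycle of the current
exchange at this time. This set is a star at $a$, and it is determined before
the coin of the turn is tossed. Summing over all turns gives
\[
\Ex\Phi\;\ge\;p\,\Ex\sum_{j,a}w(P_{j,a})\,.
\]
It remains to show that each $c\in P$ belongs to some set $P_{j,a}$.

Let $j$ be the class of $c$. Every insertion from phases $0,\dots,j$ that meets
$c$ contributes at least $\theta\lambda_c$ to $H(c)$, so there is at most one
such insertion. At the end of part (a) of phase $j$, the cycle $c$ meets some
cycle $a$ of the current exchange, which must be that insertion. The class $j'$
of $a$ satisfies
\[
\theta^{j'+1}<\lambda_a\le H(c)<2\theta^{j+1}\,,
\]
that is, $\theta^{j-j'}>1/2$. As $\theta^h\le1/e$, we have $j-j'<h$. So $a$
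takes a turn in phase $j$, and at that time $c$ meets no other cycle of the
current exchange. Hence $c\in P_{j,a}$.
\end{proof}

The two lemmas give $\OPT\le\big(\frac k{2\theta}+\frac1{2p}\big)\Ex\Phi$. We
have $\theta^{-2}\le1+6\delta$ because $\delta\le1/2$, and $1/p\le2/\delta^2$.
The approximation ratio is therefore at most
\[
\frac{k}{2\theta^2}+\frac1{2p\theta}
\;\le\;\frac k2+3\delta k+\frac2{\delta^2}
\;\le\;\frac k2+2\eps k+\frac8{\eps^2}\,.
\]
With Lemmas~\ref{lem:loyal} and~\ref{lem:phased-truthful}, this proves
Theorem~\ref{thm:nonuniform}.

\section{Lower Bound for Efficient Mechanisms}
\label{sec:hardness}
A set packing instance does not translate directly into wish lists, because arcs
created for different sets can combine into unintended trading cycles. We adapt
the random gadget of Hazan, Safra, and Schwartz~\cite{HSS06} to a layered digraph
in which such cycles are rare.

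A \emph{bipartite constraint system} over the alphabet $[R]$ has two disjoint
sets of variables, $V_1$ and $V_2$, and a set of constraints. Each constraint
specifies variables $x\in V_1$ and $y\in V_2$ and a set of allowed label pairs
in $[R]^2$. The \emph{value} of the system is the largest fraction of
constraints satisfied by one labeling of the variables. We use the following
standard consequence of the PCP theorem and parallel repetition.

\begin{theorem}[\cite{ALMSS98,Raz98}]\label{thm:raz}
There is an absolute constant $C\ge1$ such that for every integer $L\ge2$ there
is $R\le L^C$ for which it is NP-hard to distinguish bipartite constraint
systems over $[R]$ of value $1$ from those of value at most $1/L$.
\end{theorem}

Let $L=\lfloor(k-1)/2\rfloor$ and $\beta=(4C+14)\ln L/L$, where $k$ is large
enough that $L\ge3$ and $\beta<1$. Since $R\le L^C$ and $\beta\ge1/L$,
\begin{equation}\label{eq:beta}
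\beta L/2\;\ge\;2\ln(2eR/\beta)+1\,.
\end{equation}

\subsection{The Construction}
Take a system as in Theorem~\ref{thm:raz} in which every variable occurs in some
constraint. Replace each constraint by $N$ \emph{copies}, where $N$ is the least
integer with
\[
N\ge20L(2R)^{2L+2}\qquad\text{and}\qquad|V_1\cup V_2|\,e^{-\beta N/2}\le1/20\,.
\]
Let $M$ be the total number of copies, and let $D_v\ge N$ be the number of
copies that involve the variable $v$.

For each variable $v$, create the \emph{gadget agents} $(v,t,s)$ for $t\in[L]$
and $s\in[D_v]$. For each label $a\in[R]$ and each $t\in[L]$, draw an independent
uniformly random bijection $\sigma_{v,a,t}$ from the copies involving $v$ to
$[D_v]$. For such a copy $f$, the \emph{line} $(f,v,a)$ is the sequence of agents
\[
(v,1,\sigma_{v,a,1}(f)),\ \dots,\ (v,L,\sigma_{v,a,L}(f))\,.
\]
Distinct lines of $v$ with the same label are disjoint.

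For each copy $f$, with variables $x\in V_1$ and $y\in V_2$, create one more
agent $z_f$ and add the following arcs on behalf of $f$:
\begin{itemize}
\item from each agent to its successor on every line $(f,x,a)$ and $(f,y,b)$;
\item from $z_f$ to the first agent of $(f,x,a)$, for every label $a$;
\item from the last agent of $(f,x,a)$ to the first agent of $(f,y,b)$, for
every allowed pair $(a,b)$; and
\item from the last agent of $(f,y,b)$ to $z_f$, for every label $b$.
\end{itemize}
The wish list of an agent is her set of out-neighbors.

Place the agents $z_f$ in layer $0$. Place $(v,t,s)$ in layer $t$ if $v\in V_1$,
and in layer $L+t$ if $v\in V_2$. Every arc advances by one layer modulo $2L+1$,
and $2L+1\le k<2(2L+1)$. Hence every trading cycle has length $2L+1$ and
contains exactly one agent $z_f$. In particular, for every $\lambda$, the social
welfare of an exchange is proportional to its number of cycles.

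A trading cycle is \emph{proper} if it consists of an agent $z_f$ followed by
two lines $(f,x,a)$ and $(f,y,b)$, where $(a,b)$ is allowed by $f$. Otherwise it
is \emph{stray}.

\subsection{Bounding the Size of an Exchange}

\begin{lemma}\label{lem:stray}
With probability at least $19/20$, there are at most $M/L$ stray cycles.
\end{lemma}
\begin{proof}
Consider a trading cycle through $z_f$. For each of its arcs, choose a copy and
labels for which that arc was added. At each gadget agent, this choice specifies
a line on which the cycle arrives and a line on which it leaves. Call the agent
a \emph{switch} if the two lines differ. A stray cycle has at least one switch.

The cycle is determined by the layers of its switches, the two labels with which
it enters layers $1$ and $L+1$, and the copy and label of the new line at each
switch. There are at most $2^{2L}$ choices for the layers and at most $R^{2L+2}$
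for all the labels. The copy changes only at switches, and every arc entering
$z_f$ was added on behalf of $f$. So the new copy at the last switch is $f$. At
any other switch, in the gadget of a variable $v$, there are at most $D_v$
choices for the new copy.

A switch in the gadget of $v$ requires two specified distinct lines to share
their agent in a specified layer, which has probability at most $1/D_v$. These
events are independent across layers. For every switch but the last, the factor
$1/D_v$ cancels the number of choices of the copy. The last switch contributes a
factor of at most $1/N$. The expected number of stray cycles through $z_f$ is
therefore at most $(2R)^{2L+2}/N\le1/(20L)$. The assertion follows by summing
over $f$ and applying Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:gadget}
With probability at least $19/20$, the following holds for every variable $v$.
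In every set of pairwise disjoint lines of $v$, all but at most $\beta D_v$
lines have the same label.
\end{lemma}
\begin{proof}
Fix $v$, and let $D=D_v$ and $m=\lceil\beta D/2\rceil$. Suppose that a set of
disjoint lines violates the assertion, and let $\mu$ be the size of its largest
label class. The set then has more than $\mu+\beta D$ lines. Accumulate whole
label classes until they first contain at least $\beta D/2$ lines. They contain
fewer than $\beta D/2+\mu$ lines, so more than $\beta D/2$ lines remain. Hence
there are two sets of $m$ lines each, with no label in common, such that all
$2m$ lines are pairwise disjoint.

There are at most $\binom{DR}{m}^2\le(2eR/\beta)^{2m}$ ways to choose the indices
of two such sets. Fix one choice and some $t\in[L]$. Condition on the bijections
$\sigma_{v,a,t}$ for the labels $a$ of the first set. We may assume that its
lines occupy $m$ distinct agents $(v,t,\cdot)$, since otherwise they are not
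disjoint. If the second set has $m_a$ lines with label $a$, then they all avoid
these agents with probability at most $(1-m/D)^{m_a}$, independently for
different labels. Multiplying over the labels and over $t$, the $2m$ lines are
disjoint with probability at most $e^{-m^2L/D}\le e^{-m\beta L/2}$.

By~\eqref{eq:beta}, the assertion fails for $v$ with probability at most
$e^{-m}\le e^{-\beta N/2}$. A union bound over the variables completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Suppose that the system has value $1$, and fix a satisfying labeling. It defines
one proper cycle for each copy. These $M$ cycles are disjoint, because all the
lines used in any one gadget have the same label. No exchange has more than $M$
cycles.

Now suppose that the value is at most $1/L$. With probability at least $9/10$,
the conclusions of Lemmas~\ref{lem:stray} and~\ref{lem:gadget} both hold; assume
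that they do. Consider any exchange. Its proper cycles belong to distinct copies
and use pairwise disjoint lines. Give each variable a label that is most
frequent among its used lines. By Lemma~\ref{lem:gadget}, at most
$\beta\sum_vD_v=2\beta M$ proper cycles use a line that disagrees with this
labeling. Every other proper cycle belongs to a copy that the labeling
satisfies, and there are at most $M/L$ such copies. Including the stray cycles,
the exchange has at most $\eta M$ cycles, where
$\eta=2\beta+2/L=O(\log k/k)$.

Suppose that an efficient mechanism has approximation ratio $1/(2\eta)$. In the
first case it returns at least $2\eta M$ cycles in expectation, and hence more
than $\eta M$ cycles with probability at least $\eta$. Run it
$\lceil3/\eta\rceil$ times on the constructed instance, and accept if some run
returns more than $\eta M$ cycles. This distinguishes the two cases with error
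probability at most $1/10$. For fixed $k$ it takes polynomial time, so
$\mathrm{NP}\subseteq\mathrm{BPP}$ by Theorem~\ref{thm:raz}.
\end{proof}

\section{Additional Related Work}
\label{sec:related}

\subsection*{Barter Exchange and Approximate Truthfulness}
Loyalty, the INPA property, and non-uniform length functions are taken from Emek
and Shpiro~\cite{ES24}. Lemma~\ref{lem:loyal} is a probabilistic version of their
argument that a local search with loyal INPA rules is truthful.
Theorems~\ref{thm:uniform}--\ref{thm:nonuniform} are consistent with their lower
bounds, which concern deterministic and exactly truthful mechanisms.

Relaxing truthfulness slightly is an established approach. Examples include
auctions that are truthful with high probability~\cite{APTT03}, approximately
strategy proof voting~\cite{BP11}, and the incentive ratio of
markets~\cite{CDZ11}, which is the multiplicative notion used here. In kidney
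exchange, approximate incentive guarantees have been obtained when the strategic
players are hospitals~\cite{EK15,BG21}. Those players hide vertices and care
about many patients, so the incentive problem differs from ours.

\subsection*{Set Packing and Cycle Packing}
Without incentives, local search approximates $k$-set packing within about
$k/2$, both for unit weights~\cite{HS89} and for general weights~\cite{Ber00}.
Star replacements are standard in this literature~\cite{CH01,Ber00}. Hajiaghayi
and Mittal~\cite{HM26} recently showed that the optimal ratio is
$(1/4+o(1))k$, improving on the linear hardness of Lee, Svensson, and
Thiery~\cite{LST25} and its successors.

The closest precedent for our approximation analysis is the second phase of the
algorithm of Taziki and Zenklusen~\cite{TZ26}. They apply star swaps with small
probability around a fixed maximal packing, and recover about a $1/k$ fraction of
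the optimum's surplus. Lemma~\ref{lem:stars-heavy} expresses the same phenomenon.
Their stars are sampled from the solution of a linear program, which can depend
on sets that are never selected, and they do not consider incentives. Choosing
the stars one at a time, and only after the coin is tossed, is what gives us
condition (L1).

Guruswami and Lee~\cite{GL15} proved that packing copies of a $2$-connected
undirected graph on $k$ vertices is hard to approximate within
$\Omega(k/\log^7k)$, and their reduction can be adapted to directed cycles. They
also use a random construction to suppress unintended copies.
Theorem~\ref{thm:hardness} reduces the power of the logarithm to one by combining
that idea with the gadget of~\cite{HSS06}. We do not know whether the linear
hardness of set packing carries over to barter exchange.

\end{document}
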